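# Minimal expansions of tree amplitudes for EM and other theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tree EM (Einstein–Maxwell) amplitudes are known to expand into the $(n-2)!$ YM (Yang–Mills) amplitudes of the KK basis, with polynomial coefficients that are not gauge invariant. We determine how far this expansion can be improved, both in its length and in its coefficients. In four dimensions we show that the basis of Eulerian size, previously regarded as minimal, is far from minimal. The minimal basis has $\frac32n^2+O(n)$ elements in the NMHV sector, and between $\binom{n-6}{\kappa}$ and $\binom n\kappa$ elements in the sector with $\kappa\ge4$ negative helicities. For NMHV superamplitudes we find its exact size. In any dimension we give manifestly gauge invariant coefficients for $g$ gravitons with only $\lceil g/2\rceil$ simple two-particle poles. We prove that this number is optimal by classifying all possible denominators.

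## I. Introduction

The Kawai–Lewellen–Tye (KLT) relation [1] and the Cachazo–He–Yuan (CHY) formula [2] imply that the tree amplitudes of many theories are linear combinations of color-ordered Yang–Mills (YM) amplitudes. Explicit coefficients were found for Einstein–Yang–Mills (EYM) theory in [3]. Using the differential operators of [4], Hu and Zhou [5] obtained them for Einstein–Maxwell (EM) theory:

$$
A_{\rm EM}=\sum_{\sigma\in S_{n-2}}C(\sigma)\,A_{\rm YM}(1,\sigma,n). \tag{1}
$$

The sum runs over the Kleiss–Kuijf (KK) basis [6], and each $C(\sigma)$ is a polynomial. This expansion has factorially many terms, and its coefficients are not gauge invariant. Restoring gauge invariance was posed as a problem in [5].

The length can be reduced to $(n-3)!$ by the Bern–Carrasco–Johansson (BCJ) relations [7]. In four dimensions further relations hold in the sector with $\kappa$ negative helicities [8]. Cachazo and Zhang [9] showed that $E(n-3,\kappa-2)$ amplitudes suffice there, where $E$ is the Eulerian number, and argued that this basis is minimal. Its size grows like $(\kappa-1)^{n-3}$ at fixed $\kappa$, and factorially for $\kappa\approx n/2$.

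Gauge invariant expansions have also been constructed since [5] appeared [10–13]. Those for single-trace EYM amplitudes cover the case of two photons and $g$ gravitons. The formula of Cheung and Mangan [11], rederived from soft theorems in [12], has a spurious pole for each of the $2^g-1$ nonempty sets of gravitons. The Hopf algebra formulae [13] have multi-particle poles instead. Inserting axial gauge polarizations into (1) costs $g$ poles. To our knowledge the least possible number has not been determined.

In this paper we address both questions. Let $r(n,\kappa)$ be the least number of YM amplitudes that expand all four-dimensional $n$-point EM amplitudes in sector $\kappa$, with coefficients independent of which gluons have negative helicity. We prove

$$
\binom{n-6}{\kappa}\le r(n,\kappa)\le\binom n\kappa\qquad(4\le\kappa\le n-4), \tag{2}
$$

$$
3\binom{n-7}{2}\le r(n,3)\le3\binom{n-1}{2}\qquad(n\ge7). \tag{3}
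$$

We also show that the number of independent NMHV superamplitudes of $\mathcal N=4$ YM is exactly

$$
r_{\rm S}(n)=\binom{n-1}{4}-\binom{n-3}{3}\qquad(n\ge6), \tag{4}
$$

and that $r(n,3)\le r_{\rm S}(n)$. Thus the minimal length is polynomial in $n$ at fixed $\kappa$, and below $2^n$ in every sector. The Eulerian count is already too large at eight points.

For the coefficients, we construct a manifestly gauge invariant form of (1) with $\lceil g/2\rceil$ simple poles. For $n\ge5$ we prove that a polynomial in the Mandelstam variables can be the common denominator of a gauge invariant expansion **if and only if it vanishes in the soft limit of every graviton**. Any nonzero such polynomial has degree at least $\lceil g/2\rceil$.

Section II collects the known results that we need. Section III derives the new expansions and the lower bounds, and applies them to other theories. Section IV contains examples, and Section V is a summary.

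## II. Backgrounds

We first recall the expansion (1), and then the representation of four-dimensional amplitudes as sums over solutions of the scattering equations.

### A. Expansion of EM amplitudes into KK basis

We use the EM theory of [2,5]. A photon carries a polarization $\epsilon_i$ and possibly a flavor. A graviton carries $\epsilon_a^\mu\tilde\epsilon_a^\nu$, so this term includes the dilaton and the two-form. There are $2m$ photons and $g=n-2m$ gravitons, and each flavor occurs an even number of times. For $m\ge1$, legs $1$ and $n$ are photons.

Our proofs use only the following properties of (1) [3,5]:

- The YM amplitudes carry the vectors $\epsilon_i$.
- Each $C(\sigma)$ is a polynomial in Lorentz products of the momenta and the $\tilde\epsilon_a$, and is linear in each $\tilde\epsilon_a$.
- The formula holds in every dimension.

For the examples we also recall the rule for two photons. Let $f_a^{\mu\nu}=k_a^\mu\tilde\epsilon_a^\nu-\tilde\epsilon_a^\mu k_a^\nu$. Split the gravitons into subsets $\{\gamma_1,\dots,\gamma_l\}$, each ordered as in $\sigma$ and ending with its lowest label. Then

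$$
C(\sigma)=\sum_{\text{splittings}}\ \prod_{\text{subsets}}\tilde\epsilon_{\gamma_l}\cdot f_{\gamma_{l-1}}\cdots f_{\gamma_1}\cdot Z_{\gamma_1}. \tag{5}
$$

Here $Z_{\gamma_1}$ is $k_1$ plus the momenta of the gravitons that precede $\gamma_1$ in $\sigma$ and belong to subsets with a lower last label.

### B. Four-dimensional scattering equations

Write $k_i=\lambda_i\tilde\lambda_i$. Let $I$ be the set of legs whose $\epsilon_i$ has negative helicity, with $|I|=\kappa$ and $2\le\kappa\le n-2$. The scattering equations of sector $\kappa$ are

$$
\lambda_i=t_i\,\lambda(z_i),\qquad \sum_{i=1}^nt_iz_i^{\,b}\,\tilde\lambda_i=0\quad(b=0,\dots,\kappa-1), \tag{6}
$$

where $\lambda(z)$ is an unknown spinor-valued polynomial of degree $\kappa-1$. The Witten–Roiban–Spradlin–Volovich formula [14] reads

$$
A_{\rm YM}(\sigma;I)=\sum_sw_s\,{\rm PT}_s(\sigma)\,p_I(s)^4,\qquad p_I=\prod_{i\in I}t_i\prod_{\substack{i<j\\ i,j\in I}}(z_i-z_j). \tag{7}
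$$

The sum is over solutions $s$ of (6) modulo $GL(2)$, and ${\rm PT}$ is the Parke–Taylor factor. The weight $w_s$ depends on neither $\sigma$ nor $I$. We use four known facts.

1. For generic kinematics there are $E(n-3,\kappa-2)$ solutions. Each has a nonzero Jacobian, once $GL(2)$ is fixed and the four equations implied by momentum conservation are dropped. Also $w_s\ne0$, and $\lambda(z)$ has no zero on $\mathbb P^1$ [14,15].
2. For generic kinematics the rank of the matrix ${\rm PT}_s(\sigma)$ equals the number of solutions. This follows from KLT orthogonality [15].
3. Up to normalization, $w_sp_I^4={\rm Pf}'\Psi_I/\det'\Phi$, where ${\rm Pf}'\Psi_I$ and $\det'\Phi$ are the CHY Pfaffian and Jacobian. The Pfaffian vanishes on the solutions of the other sectors [2,9].
4. There is a nonempty open set of real kinematics in signature $(2,2)$ on which all solutions $z_i$ are real and $\det'\Phi$ has the same sign on all of them [16].

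## III. Derivation of expansions

We begin in arbitrary dimension, where we construct gauge invariant coefficients and classify their denominators. We then pass to four dimensions, expand into a minimal basis and estimate its size. The last subsection treats other theories.

### A. Gauge invariant expansion into KK basis

In this subsection and the next we take $m\ge1$. Let $W_a$ denote the replacement $\tilde\epsilon_a\to k_a$. It annihilates $A_{\rm EM}$, and on the right side of (1) it acts only on the coefficients.

Consider first a single graviton. For any vector $q$, the axial gauge operator is

$$
\Pi_{a|q}=1-\frac{\tilde\epsilon_a\cdot q}{k_a\cdot q}W_a,\qquad\text{that is,}\qquad \tilde\epsilon_a^\mu\to\frac{(q\cdot f_a)^\mu}{q\cdot k_a}. \tag{8}
$$

It leaves $A_{\rm EM}$ unchanged and makes every coefficient gauge invariant in leg $a$, at the cost of one pole.

One simple pole can in fact serve two gravitons. Define

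$$
\Pi_{ab}=1-\frac{(\tilde\epsilon_a\cdot k_b)W_a+(\tilde\epsilon_b\cdot k_a)W_b-(\tilde\epsilon_a\cdot\tilde\epsilon_b)W_aW_b}{k_a\cdot k_b}. \tag{9}
$$

Again $\Pi_{ab}A_{\rm EM}=A_{\rm EM}$. Multiplying out two field strengths gives

$$
(f_a\cdot f_b)^{\mu\nu}=-(k_a\cdot k_b)\tilde\epsilon_a^\mu\tilde\epsilon_b^\nu+(\tilde\epsilon_a\cdot k_b)k_a^\mu\tilde\epsilon_b^\nu+(\tilde\epsilon_b\cdot k_a)\tilde\epsilon_a^\mu k_b^\nu-(\tilde\epsilon_a\cdot\tilde\epsilon_b)k_a^\mu k_b^\nu .
$$

On any expression bilinear in $\tilde\epsilon_a$ and $\tilde\epsilon_b$, the operator (9) is therefore the substitution

$$
\tilde\epsilon_a^\mu\,\tilde\epsilon_b^\nu\ \to\ -\frac{(f_a\cdot f_b)^{\mu\nu}}{k_a\cdot k_b}. \tag{10}
$$

Now divide the gravitons into pairs $(a,b)$, leaving one graviton $h$ unpaired if $g$ is odd. Substitutions on disjoint sets of legs commute. Applying them to both sides of (1), we obtain

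$$
\boxed{A_{\rm EM}=\sum_{\sigma\in S_{n-2}}\widehat C(\sigma)\,A_{\rm YM}(1,\sigma,n),\qquad \widehat C(\sigma)=\Pi_{h|k_1}\prod_{(a,b)}\Pi_{ab}\;C(\sigma),} \tag{11}
$$

where $\Pi_{h|k_1}$ is omitted for even $g$. The new coefficients contain the $\tilde\epsilon_a$ only through field strengths. Their common denominator is a product of $\lceil g/2\rceil$ two-particle invariants, and no auxiliary vector appears.

### B. Classification of denominators

Let $n\ge5$, and take the dimension large enough that there are no Gram constraints. We call a polynomial $D$ in the Mandelstam variables *admissible* if

$$
D\,A_{\rm EM}=\sum_\sigma P(\sigma)\,A_{\rm YM}(\sigma),\qquad W_aP(\sigma)=0\ \text{ for every graviton }a. \tag{12}
$$

Here the sum may include any color orderings. The $P(\sigma)$ are polynomials in Lorentz products of the momenta and the $\tilde\epsilon_a$, linear in each $\tilde\epsilon_a$. Both equations are required only on shell. Admissible polynomials form an ideal, which we find in three steps. Soft limits were used to constrain gauge invariant polynomials in [17].

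**First step: an admissible $D$ vanishes at $k_a=0$.** Fix generic on-shell data for the other $n-1$ legs. For any null vector $q$, these data extend to an analytic family of $n$-point data with $k_a=\tau q$. This is possible because the sum of non-collinear null momenta can be varied in every direction.

Write $P(\sigma)=\tilde\epsilon_a\cdot V(\tau)$. Gauge invariance gives $q\cdot V(\tau)=0$, and so $q\cdot V(0)=0$. Since $V$ is a polynomial, $V(0)$ does not depend on $q$. Null vectors span spacetime, so $V(0)=0$ and $P(\sigma)=O(\tau)$.

YM amplitudes are $O(\tau^{-1})$, so the right side of (12) stays finite. For the left side, take $\epsilon_a=\tilde\epsilon_a$ null. Weinberg's theorem [18] gives

$$
A_{\rm EM}=\frac1\tau\sum_{j\ne a}\frac{(\epsilon_a\cdot k_j)^2}{q\cdot k_j}\,A_{\rm EM}^{(n-1)}+O(1).
$$

The lower amplitude is not identically zero. For example, it has a nonzero maximal residue on the diagram in which the gravitons and the other photon pairs attach one by one to a single photon line. Hence $D|_{k_a=0}=0$.

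This step used only leg $a$. Taking $D=1$ shows that polynomial coefficients cannot be gauge invariant in even one graviton.

**Second step: the form of such polynomials.** Suppose $D$ vanishes at $k_a=0$ for every graviton $a$, and put $x_{ij}=k_i\cdot k_j$.

If $m\ge2$, label three of the photons $1,2,n$. The $x_{ij}$ with $i<j<n$ and $(i,j)\ne(1,2)$ are independent coordinates. Setting $k_a=0$ removes those carrying the label $a$ and leaves the others independent. Hence every monomial of $D$ carries every graviton label.

If $m=1$, use the $x_{ab}$ for pairs of gravitons, together with $y_a=k_a\cdot(k_1-k_n)$. These generate all Mandelstam variables, and their only relation is $\sum_ay_a=0$. Write

$$
D=\sum_MM(x)\,D_M(y),
$$

where $M$ runs over monomials. If $M$ does not carry the label $a$, then $D_M$ vanishes on the hyperplane $y_a=0$. These hyperplanes are distinct because $g\ge3$. So $D_M$ is divisible by the product of the $y_a$ over all labels missing from $M$.

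In both cases $D$ is a sum of products of $x$'s and $y$'s, and each product carries every graviton label. A single factor carries at most two. If $D\ne0$, it follows that $\deg D\ge\lceil g/2\rceil$.

**Third step: each such product is admissible.** Among its factors $x_{ab}$ joining two gravitons, choose a maximal set with disjoint labels. Every remaining graviton $h$ occurs in some factor $k_h\cdot q_h$. By maximality, no such factor contains two remaining gravitons, so all the selected factors are different. The product is therefore a multiple of the denominator of $\prod_h\Pi_{h|q_h}\prod_{(a,b)}\Pi_{ab}\,C(\sigma)$, which is admissible by Section III A.

Combining the three steps,

$$
\boxed{D\text{ is admissible}\iff D|_{k_a=0}=0\ \text{ for every graviton }a.} \tag{13}
$$

The least degree of a nonzero admissible polynomial is $\lceil g/2\rceil$, so (11) is optimal.

Auxiliary vectors cannot lower this degree. They add independent variables $q\cdot k_i$ with $i\ne n$, and products among themselves. Each of these carries at most one graviton label, so the same argument applies.

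### C. Expansion into a minimal basis in four dimensions

Regard $A_{\rm YM}(\sigma;I)$ as a matrix whose rows are color orderings and whose columns are the subsets $I$ of size $\kappa$. Let $r$ be its rank at generic kinematics. Choose an invertible $r\times r$ submatrix $\mathsf A$, with rows $\beta\in\mathcal B$ and columns $J\in\mathcal J$. Every row is a combination of the rows in $\mathcal B$, so (1) becomes

$$
\boxed{A_{\rm EM}(I)=\sum_{\beta\in\mathcal B}C'(\beta)\,A_{\rm YM}(\beta;I),\qquad C'(\beta)=\sum_{\sigma}\sum_{J\in\mathcal J}C(\sigma)\,A_{\rm YM}(1,\sigma,n;J)\,(\mathsf A^{-1})_{J\beta}.} \tag{14}
$$

The coefficients $C'(\beta)$ are rational and independent of $I$. They are unique, and hence gauge invariant. Replacing $C$ by $\widehat C$ makes this manifest.

No smaller set expands all amplitudes of the theory in this sector. To see this, consider the amplitudes with no external photon, and let $K$ be the set of legs with negative-helicity $\tilde\epsilon$. They form the matrix

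$$
M(K,I)=\sum_s\frac{{\rm Pf}'\Psi_K(s)\,{\rm Pf}'\Psi_I(s)}{\det'\Phi(s)}.
$$

By facts 2 and 3, the matrix ${\rm Pf}'\Psi_I(s)$ has generic rank $r$. On the open set of fact 4 it is real, and $M$ is its Gram matrix for a definite form. The two matrices have equal rank there. That set is Zariski dense, so $M$ also has generic rank $r$. Its rows cannot lie in the span of fewer than $r$ YM amplitudes.

Thus $r=r(n,\kappa)$. Using (7) and fact 2 once more,

$$
r(n,\kappa)=\text{the number of linearly independent functions }p_I^4\text{ on the solutions of (6)}. \tag{15}
$$

This explains the difference from [9]. The Eulerian number is the rank of the Parke–Taylor matrix, and the relations found there are valid. The amplitudes, however, contain a second matrix $p_I(s)^4$, whose rank can be much smaller.

Counting columns gives the upper bound in (2). It remains to see how sharp this count is. We will find that it has the right order for $4\le\kappa\le n-4$, but not for $\kappa=3$.

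### D. Size of the basis for $\kappa\ge4$

Our lower bounds refine the soft limit used in [15] to count solutions. Start from a solution of (6) for generic $n_0$-point kinematics. Add legs $j=n_0+1,\dots,n$ with generic $\lambda_j$ and with $\tilde\lambda_j=0$. For each new leg, choose independently any of the $\kappa-1$ simple roots $z_j$ of $\langle\lambda_j\,\lambda(z)\rangle=0$, and fix $t_j$ by $\lambda_j=t_j\lambda(z_j)$. Every choice solves (6). We call these *extended solutions*.

The Jacobian at an extended solution is block triangular. Its diagonal blocks are the $n_0$-point Jacobian and $2\times2$ blocks with determinants $t_j\langle\lambda(z_j)\lambda'(z_j)\rangle\ne0$. By the implicit function theorem, extended solutions continue to all nearby momentum-conserving kinematics. A nonzero minor stays nonzero under this continuation. Hence any functions $p_I^4$ that are independent on extended solutions give a lower bound for (15).

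We first treat $\kappa=4$, with $n_0=6$. Any generic choice of a cubic $\lambda(z)$ and six pairs $(t_i,z_i)$ defines six-point kinematics. Indeed, the first equation of (6) gives $\lambda_i$, and the second determines a two-plane of vectors $\tilde\lambda$. All generic six-point kinematics arise in this way. We may therefore take $\lambda(z)$ arbitrarily close to $(1,z^3)$, and by continuity it suffices to prove independence at that value.

Put $\lambda_j=(1,u_j^3)$ for $j>6$, with generic $u_j$. The extended solutions are

$$
t_j=1,\qquad z_j=\omega^{e_j}u_j,\qquad \omega=e^{2\pi i/3},\quad e_j\in\mathbb Z_3 .
$$

For $I\subset\{7,\dots,n\}$ we have $p_I=\Delta(z_I)$, the Vandermonde product of four variables.

We need one coefficient of $\Delta(z_1,z_2,z_3,z_4)^4$. The coefficient of $z_1^{11}$ is $-4(z_2+z_3+z_4)\Delta(z_2,z_3,z_4)^4$. In $\Delta(z_2,z_3,z_4)^4$, the monomials $z_2^7z_3^4z_4$, $z_2^8z_3^3z_4$ and $z_2^8z_3^4$ have coefficients $12$, $-4$ and $1$. Hence

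$$
\Delta(z_1,z_2,z_3,z_4)^4=-36\,z_1^{11}z_2^8z_3^4z_4+\cdots . \tag{16}
$$

None of these four exponents is divisible by three. So, for generic $u_j$, the Fourier expansion of $p_I^4$ on $\mathbb Z_3^{\,n-6}$ contains a character that depends on all four $e_j$ with $j\in I$. This character cannot occur in $p_{I'}^4$ for $I'\ne I$. The functions are therefore independent, and

$$
r(n,4)\ge\binom{n-6}{4}. \tag{17}
$$

For larger $\kappa$ we use the soft gluon theorem. Scale $\lambda_n$ and $\tilde\lambda_n$ by $\sqrt\tau$, and insert leg $n$ between neighbors $a,b$ of an ordering $\sigma'$. Separate the columns with $n\notin I$ from those with $n\in I$. As $\tau\to0$, the corresponding row of $\tau A_{\rm YM}$ tends, up to sign conventions, to

$$
\left(\frac{\langle ab\rangle}{\langle an\rangle\langle nb\rangle}A_{\rm YM}(\sigma';I),\quad \frac{[ab]}{[an][nb]}A_{\rm YM}(\sigma';I\setminus\{n\})\right).
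$$

Compare two insertion points in the same $\sigma'$. The ratio of the angle-bracket factors depends on $\lambda_n$, while the ratio of the square-bracket factors does not. Linear combinations of the two rows therefore isolate each block. The rank of a limit is at most the generic rank, so

$$
r(n,\kappa)\ge r(n-1,\kappa)+r(n-1,\kappa-1). \tag{18}
$$

The lower bound in (2) now follows by induction on $n$. It is trivial for $n<\kappa+6$, and it is (17) for $\kappa=4$. In all other cases (18) gives

$$
r(n,\kappa)\ge\binom{n-7}{\kappa}+\binom{n-7}{\kappa-1}=\binom{n-6}{\kappa}.
$$

By parity $r(n,\kappa)=r(n,n-\kappa)$, so we may assume $\kappa\le n/2$. The ratio of the two bounds in (2) is then $(1-\kappa/n)^6+O(1/n)$. Thus (2) fixes $r(n,\kappa)$ within a constant factor for large $n$, uniformly in $\kappa$. It is asymptotically exact when $\kappa=o(n)$.

### E. Size of the basis in the NMHV sector

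For $\kappa=3$ the columns $t_i(1,z_i,z_i^2)$ lie on a smooth conic, as is familiar from [19]. By (6), a change of basis brings them to the form $(\lambda_i,c_i)$ with $\sum_ic_i\tilde\lambda_i=0$. The conic avoids the point $(0,0,1)$ because $\lambda(z)$ has no zero. Shifting $c_i$ by a linear function of $\lambda_i$ completes the square, and (6) becomes

$$
c_i^2=Q(\lambda_i),\qquad \sum_ic_i\tilde\lambda_i=0, \tag{19}
$$

where $Q$ is a nondegenerate binary quadratic form. Conversely, parametrizing the conic recovers a solution of (6) from (19). Up to a factor common to all triples,

$$
p_{ijl}=\langle jl\rangle c_i+\langle li\rangle c_j+\langle ij\rangle c_l . \tag{20}
$$

**Upper bound.** Every quartic monomial in three variables contains a square. By (19), each $p_{ijl}^4$ is then a fixed linear combination of products of a coefficient of $Q$ with a quadratic form in $c$. There are three coefficients of $Q$, and $c$ lies in the $(n-2)$-dimensional space $\tilde\lambda^\perp$. So $r(n,3)\le3\binom{n-1}{2}$.

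**Lower bound.** We first need three seven-point solutions with linearly independent forms $Q$. Let $Q_0$ be the solution for generic five-point kinematics. As in Section III D, this corresponds to five generic points on a conic, so all $c_i\ne0$. Work in an affine chart of the projective plane of forms. Near $Q_0$, the scattering equations reduce to

$$
G(Q)=\sum_{i\le5}c_i(Q)\tilde\lambda_i=0,
$$

and $dG$ is invertible by fact 1.

Add legs $6,7$ with spinors $(\lambda_j,\tau\tilde\lambda_j)$, shifting the other $\tilde\lambda_i$ by $O(\tau)$ to conserve momentum. The signs of $c_6$ and $c_7$ give four solutions

$$
Q=Q_0+\tau(\delta_0\pm\delta_6\pm\delta_7)+O(\tau^2),\qquad \delta_j=\sqrt{Q_0(\lambda_j)}\,(dG)^{-1}\tilde\lambda_j ,
$$

where $\delta_0$ is common to all four. For $[67]\ne0$ the vectors $\delta_6,\delta_7$ are independent, so the four points are not collinear. Three of the forms are therefore linearly independent, and this persists at generic seven-point kinematics.

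Extend these three solutions to $n$ points. Each new leg has a freely chosen sign $c_j=\pm\sqrt{Q(\lambda_j)}$. Consider the functions $p_{ijl}^4$ with $7<i<j$ and $l=1,2,3$, and put $\alpha_l=\langle jl\rangle$ and $\beta_l=\langle li\rangle$. The Schouten identity gives $\langle ij\rangle^2c_l^2=Q(\alpha_l\lambda_i+\beta_l\lambda_j)$. So the part of $p_{ijl}^4$ that is odd in both $c_i$ and $c_j$ equals

$$
8\,\alpha_l\beta_l\,c_ic_j\left(2\alpha_l^2Q_{ii}+3\alpha_l\beta_lQ_{ij}+2\beta_l^2Q_{jj}\right), \tag{21}
$$

where $Q_{ij}=Q(\lambda_i,\lambda_j)$ is the polarized form. Functions belonging to other pairs have no such part.

Suppose $\sum a_{ijl}\,p_{ijl}^4=0$ on all extended solutions. For each pair $(i,j)$, the corresponding combination of (21), divided by $c_ic_j$, is linear in $Q$ and vanishes for three independent forms. It thus vanishes for every $Q$, which gives

$$
\sum_{l=1}^3a_{ijl}\,\alpha_l\beta_l\,(\alpha_l^2,\ \alpha_l\beta_l,\ \beta_l^2)=0 .
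$$

This is a nonsingular Vandermonde system, so all $a_{ijl}$ vanish. We have found $3\binom{n-7}{2}$ independent functions, which completes the proof of (3).

**Superamplitudes.** In $\mathcal N=4$ YM, the factor $p_I^4$ in (7) is replaced by $\delta^{0|8}(\lambda\cdot\eta)\,\delta^{0|4}(c\cdot\eta)$. Its components span all quartic forms in the point

$$
[c]\in\mathbb P(\tilde\lambda^\perp/\lambda)=\mathbb P^{n-5}.
$$

There are $\binom{n-1}{4}$ independent quartics, in agreement with the solution of the supersymmetric Ward identities in [20].

A point $[c]$ determines its conic. The solutions therefore give a set $X\subset\mathbb P^{n-5}$ of $E(n-3,1)=2^{n-3}-n+2$ distinct points. By fact 2, $r_{\rm S}(n)$ equals $\binom{n-1}{4}$ minus the number of independent quartics vanishing on $X$.

The points $(\lambda_i,c_i)$ lie on some conic exactly when the $n\times6$ matrix with rows

$$
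\left(\lambda_{i1}^2,\ \lambda_{i1}\lambda_{i2},\ \lambda_{i2}^2,\ c_i\lambda_{i1},\ c_i\lambda_{i2},\ c_i^2\right)
$$

has rank below six. Its first three columns are constant and independent. Taking the quotient by their span leaves an $(n-3)\times3$ matrix $N(c)$, whose columns have degrees $1,1,2$. Its maximal minors are quartics.

Their common zero set is exactly $X$. To check this, we must exclude the two kinds of conic not covered by (19).

- A conic through $(0,0,1)$ has an equation $c\,\langle\nu\lambda\rangle+q(\lambda)=0$, with $q$ quadratic and $\nu\ne0$. Modulo linear functions of $\lambda_i$, either $c$ is supported on one leg, or $c_i\propto\langle\mu i\rangle^2/\langle\nu i\rangle$. In the second case $[c]$ depends only on $[\nu]\in\mathbb P^1$.
- A singular conic avoiding $(0,0,1)$ gives $c_i=\pm\langle\mu i\rangle$ after completing the square, with $[\mu]\in\mathbb P^1$.

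These possibilities form finitely many curves and points in $\mathbb P(\mathbb C^n/\lambda)$. For fixed $\lambda$, the condition $c\cdot\tilde\lambda=0$ defines a generic linear subspace of codimension two, which misses all of them.

The minors of $N$ thus vanish in the expected codimension $n-5$. In this situation the Eagon–Northcott complex is a minimal free resolution, and the quotient ring is Cohen–Macaulay [21]. Hence the $\binom{n-3}{3}$ minors are linearly independent and generate a saturated ideal. By the Porteous formula [21], the degree of the scheme they define is the coefficient of $x^{n-5}$ in $(1-x)^{-2}(1-2x)^{-1}$, namely

$$
\sum_{j=0}^{n-5}2^j(n-4-j)=2^{n-3}-n+2 .
$$

This equals the number of points of $X$, so the scheme is reduced and the minors generate the whole ideal of $X$. Exactly $\binom{n-3}{3}$ independent quartics vanish on $X$, which proves (4). Gluon amplitudes are components of superamplitudes, so $r(n,3)\le r_{\rm S}(n)$.

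### F. Expansions of other theories

According to [5], the same coefficients $C(\sigma)$ expand special Yang–Mills–scalar amplitudes into bi-adjoint scalar amplitudes. They also expand Dirac–Born–Infeld (DBI) amplitudes into special extended DBI amplitudes. In both cases the expanded amplitude is annihilated by every $W_a$, and the basis contains no $\tilde\epsilon_a$. So $\widehat C(\sigma)$ is a valid set of coefficients for these expansions too.

The operators (8) and (9) can also be applied to all $n$ legs in the polynomial expansion of gravity. This gives manifestly gauge invariant BCJ numerators for YM with $\lceil n/2\rceil$ simple two-particle poles.

Finally, (14) requires only an expansion into YM amplitudes whose coefficients do not contain the $\epsilon_i$. The same basis $\mathcal B$ therefore expands four-dimensional gravity, EYM and Born–Infeld amplitudes.

## IV. Examples

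We illustrate (11) with two amplitudes and then compare the lengths of the four-dimensional expansions.

### A. Four-point amplitude with two photons and two gravitons

For gravitons $2,3$, rule (5) gives

$$
C(2,3)=(\tilde\epsilon_2\cdot k_1)\big(\tilde\epsilon_3\cdot(k_1+k_2)\big),\qquad C(3,2)=(\tilde\epsilon_2\cdot k_1)(\tilde\epsilon_3\cdot k_1)+\tilde\epsilon_2\cdot f_3\cdot k_1 .
$$

Put $Y=k_1\cdot f_2\cdot f_3\cdot k_1$ and $T=\frac12{\rm tr}(f_2f_3)$. Direct multiplication shows that $k_1\cdot f_2\cdot f_3\cdot k_2=(k_1\cdot k_2)T$ and $k_3\cdot f_2\cdot f_3\cdot k_1=(k_1\cdot k_3)T$. The substitution (10) then yields

$$
\widehat C(2,3)=-\frac{Y+(k_1\cdot k_2)T}{k_2\cdot k_3},\qquad \widehat C(3,2)=-\frac{Y-(k_1\cdot k_3)T}{k_2\cdot k_3}.
$$

The terms with $T$ cancel by the BCJ relation $(k_1\cdot k_2)A_{\rm YM}(1,2,3,4)=(k_1\cdot k_3)A_{\rm YM}(1,3,2,4)$. What remains is

$$
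A_{\rm EM}=-\frac{k_1\cdot f_2\cdot f_3\cdot k_1}{k_2\cdot k_3}\,\big[A_{\rm YM}(1,2,3,4)+A_{\rm YM}(1,3,2,4)\big].
$$

This is the known Compton form [13], and it provides a check of (11).

### B. Six-point amplitude with two photons and four gravitons

For $\sigma=(2,3,4,5)$, only the splitting into single elements contributes to (5). With $K_a=k_1+\dots+k_{a-1}$ we have $C(2,3,4,5)=\prod_{a=2}^5\tilde\epsilon_a\cdot K_a$. Choosing the pairs $(2,3)$ and $(4,5)$ gives

$$
\widehat C(2,3,4,5)=\frac{(K_2\cdot f_2\cdot f_3\cdot K_3)\,(K_4\cdot f_4\cdot f_5\cdot K_5)}{(k_2\cdot k_3)(k_4\cdot k_5)} .
$$

All 24 coefficients share this denominator. For comparison, axial gauge introduces four poles and the recursion of [11,12] introduces fifteen. By (13), no denominator of degree one exists.

### C. Lengths of the expansions in four dimensions

The table compares the NMHV bases. Its last column is the smaller of the upper bounds from (3) and (4).

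| $n$ | KK basis [5] | Eulerian basis [9] | $r_{\rm S}(n)$ | $r(n,3)$ at most |
|---|---|---|---|---|
| 6 | 24 | 4 | 4 | 4 |
| 7 | 120 | 11 | 11 | 11 |
| 8 | 720 | 26 | 25 | 25 |
| 10 | 40320 | 120 | 91 | 91 |
| 12 | $10!$ | 502 | 246 | 165 |
| 20 | $18!$ | 131054 | 3196 | 513 |

At eight points the 26 solutions lie in $\mathbb P^3$. The space of quartics has dimension 35, and a ten-dimensional subspace vanishes on all the solutions. The 26 superamplitudes of an Eulerian basis therefore satisfy exactly one further linear relation, which all their gluon components inherit.

The reduction is larger in the middle sectors. For $n=12$ and $\kappa=6$, the Eulerian basis has 156190 elements, while (14) has at most 924 terms.

## V. Summary

We have improved the expansion of tree EM amplitudes in two ways, each with a corresponding lower bound. In four dimensions the minimal basis has $\frac32n^2+O(n)$ elements in the NMHV sector, and a number of order $\binom n\kappa$ for $4\le\kappa\le n-4$. For NMHV superamplitudes its size is exactly (4). In arbitrary dimension, (11) restores manifest gauge invariance for all gravitons with $\lceil g/2\rceil$ simple poles, and (13) identifies every possible denominator.

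These results have some limits. The two optima are reached by different expansions, since the inverse matrix in (14) brings poles of its own. The lower bounds on the length concern a basis common to all amplitudes in a sector, and one particular amplitude might have a shorter expansion. We have also not found the exact value of $r(n,\kappa)$, or a combinatorial description of the orderings in $\mathcal B$. Such a description, together with a closed form for $\mathsf A^{-1}$, would make (14) as explicit as the KK expansion.
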